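# Onset, spacing and shape of alternating-domain supersolids in large binary dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a binary dipolar condensate can form a supersolid of alternating domains without quantum stabilization. We prove that such domains occur in the ground states of the full three-dimensional Gross-Pitaevskii energy, and that their number has no upper limit. The proof covers thick infinite layers and several families of harmonic traps. We obtain the asymptotic onset in closed form, one scaling law for the domain spacing from weak to strong segregation, and lower bounds on the superfluid links of both components. For a dipolar-nondipolar mixture we find the envelope of the crystal explicitly. Unequal dipole moments turn out to be unnecessary: equal dipoles with unequal scattering lengths also form alternating domains.

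## I. Introduction

A supersolid supports superflow while its density is spontaneously modulated [1]. The supersolids made from a single dipolar condensate [2] lie beyond the mean-field collapse threshold. Quantum fluctuations stabilize them at high density, which limits their lifetime and their number of sites.

Dipolar mixtures [3] offer another mechanism. Early work found patterned interfaces [4] and spin rotons [5,6]. Bland *et al.* [7], and independently Li, Le and Saito [8], then found numerically that two components can form a dilute supersolid of alternating domains. Reference [7] displayed up to 19 domains. It attributed them to an imbalance of the dipole moments, and found macroscopic phase separation when the moments are similar.

Later studies treated infinite tubes and planes, including their excitations and hydrodynamics [9–12]. Their phase diagrams rest on numerical minimization, variational profiles or linear stability, and the most recent one again identifies a dipole imbalance as a requirement [12]. Rigorous results exist for macroscopic segregation without dipoles [13], and for translation-symmetry breaking in one-component nonlocal models [14]. These works leave open which mixtures have alternating domains in their true ground state when the cloud is large, and how the domains scale.

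In this article we answer these questions in the Thomas-Fermi regime, minimizing over all three-dimensional states. A convex functional fixes the coarse-grained densities. Where those densities overlap, an immiscible mixture must realize them through fine domains. This view comes from the theory of large ferromagnets [15]. Our lower bound follows the strategy of Choksi, Kohn and Otto [16], who proved a 2/3 power law for magnetic domain widths. The present problem also involves a compressible cloud with a free surface, walls that may be as wide as the domains, and superflow through those walls.

## II. Formalism

We consider two condensates of atomic mass $m$, with dipoles parallel or antiparallel to $z$. The scattering lengths are $a_{\sigma\sigma'}$, and the signed dipolar lengths $a^d_{\sigma\sigma'}$ are defined as in Ref. [7]. We assume $a_{\sigma\sigma}>a^d_{\sigma\sigma}$, so that each component is stable in mean-field theory. Quantum fluctuations are added in Sec. VI.

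There are two geometries.

- The *trap* is harmonic in all three directions.
- The *layer* is harmonic along $z$ and has period $L$ along $x$ and $y$. Its integrals and norms are taken per unit area.

The units of length, density and energy are $R$, $n_0$ and $E_0=m\omega_z^2R^2=4\pi\hbar^2a_{22}n_0/m$. Here $n_0R^3$ is the total atom number $N$ in the trap, and $n_0R$ is the areal density in the layer. Then $\int n_\sigma=\nu_\sigma>0$ with $\nu_1+\nu_2=1$. The potential is $V=\sum_iv_ix_i^2$ with $v_i=\omega_i^2/2\omega_z^2$.

Define dimensionless couplings and dipole moments by

$$
\beta_\sigma=\sqrt{\frac{a_{\sigma\sigma}-a^d_{\sigma\sigma}}{a_{22}}},\qquad 
\mu_\sigma\mu_{\sigma'}=\frac{3a^d_{\sigma\sigma'}}{a_{22}},\qquad 
\Delta=\frac{a_{12}-a_c}{a_{22}},
$$

where

$$
a_c=a^d_{12}+\sqrt{(a_{11}-a^d_{11})(a_{22}-a^d_{22})} \tag{1}
$$

is the known miscibility limit of an unconfined uniform mixture [6].

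Let $P=\beta_1n_1+\beta_2n_2$ and $M=\mu_1n_1+\mu_2n_2$. Let $K$ multiply Fourier transforms by $k_z^2/k^2$. The dipolar interaction is then $\mu_\sigma\mu_{\sigma'}(K-1/3)$, so the Gross-Pitaevskii energy per atom is exactly

$$
E=\varepsilon^2T+F+\Delta\,O, \tag{2}
$$

$$
T=\sum_\sigma\int|\nabla\sqrt{n_\sigma}|^2,\qquad O=\int n_1n_2,
$$

$$
F=\int V(n_1+n_2)+Q[n],\qquad Q[n]=\tfrac12\|P\|^2+\tfrac12\langle M,KM\rangle .
$$

Unlabeled norms are $L^2$ norms. The small parameter is

$$
\varepsilon=\frac{\hbar\omega_z}{\sqrt2E_0}=\frac{\xi}{R},\qquad \xi=(8\pi a_{22}n_0)^{-1/2}.
$$

In a fixed trap, $\varepsilon\propto N^{-2/5}$.

For $-2\beta_1\beta_2<\Delta<0$, the energy is strictly convex in the densities, so no spatial symmetry is broken. We therefore take $0\le\Delta\le\Delta_{\max}$, with $\Delta_{\max}$ arbitrary but fixed. Ground states exist by the direct method, and their densities are positive by Harnack's inequality.

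The quantity that controls domain formation is

$$
D=\frac{\mu_1}{\beta_1}-\frac{\mu_2}{\beta_2}. \tag{3}
$$

If $D\ne0$, the pair $(P,M)$ determines $(n_1,n_2)$. Since $k_z^2/k^2>0$ almost everywhere, $F$ is then strictly convex. We call its unique minimizer $n^*$ the *envelope*, and mark its other properties with a star. In the layer, uniqueness makes $n^*$ a function of $z$ alone, independent of $L$.

The envelope is characterized by

$$
U_\sigma:=V+\beta_\sigma P^*+\mu_\sigma KM^*-\lambda_\sigma\ge0,\qquad U_\sigma n_\sigma^*=0, \tag{4}
$$

for some constants $\lambda_\sigma$. Every $n\ge0$ with the prescribed populations therefore satisfies

$$
F[n]-F^*=\sum_\sigma\int U_\sigma n_\sigma+Q[n-n^*], \tag{5}
$$

and both terms on the right are nonnegative.

## III. Alternating domains in large condensates

We measure the modulation by $\phi=\beta_1(n_1-n_1^*)$, and write $\delta P=P-P^*$. Since $\beta_2(n_2-n_2^*)=-\phi+\delta P$, a small $\delta P$ means that the two components alternate.

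We measure the superfluid connection along a straight segment $I$ by Leggett's expression [17],

$$
f_\sigma(I)=|I|^2\Big/\Big(\int_In_\sigma\int_In_\sigma^{-1}\Big).
$$

Reference [7] applies this expression to the transversely integrated density of a few domains. We apply it to individual lines.

Finally, set

$$
t=\Delta/\varepsilon,\qquad d=(\varepsilon^2\Delta)^{1/6}. \tag{6}
$$

Positive constants $c,C,t_0,t_1$ depend only on $\beta_\sigma,\mu_\sigma,\nu_\sigma,v_i$ and $\Delta_{\max}$. In the layer, any $L\ge d$ is allowed, so the estimates persist as $L\to\infty$.

**Theorem 1.** *Suppose $D\ne0$ and $O^*>0$. Consider any sequence of ground states with $\varepsilon\to0$.*

*(i) Unmodulated regime. If $t\to0$, then $\|n-n^*\|\to0$. If $n^*$ is bounded and vanishes for large $|z|$, the same holds whenever $t\le t_1$.*

*For $t\ge1$ and sufficiently small $\varepsilon$, the following statements hold.*

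*(ii) Energy and amplitude.*

$$
cd^2\le E-F^*\le Cd^2,\qquad \|\delta P\|\le Cd,\qquad O\le Ct^{-2/3}, \tag{7}
$$

$$
\|\phi\|^2=\beta_1\beta_2\,(O^*-O)+o(1). \tag{8}
$$

*In particular, $\|\phi\|^2\ge\beta_1\beta_2O^*/2$ for $t\ge t_0$.*

*(iii) Spacing. Let $\phi_{\rm out}$ be the part of $\phi$ with wave vectors outside*

$$
\frac1{\kappa d}\le|\mathbf k|\le\frac\kappa d,\qquad |k_z|\le\kappa^2 .
$$

*Then $\lim_{\kappa\to\infty}\limsup_{\varepsilon\to0}\|\phi_{\rm out}\|=0$.*

*(iv) Superfluid links. Given $\kappa\ge1$ and $\gamma>0$, there is a constant $B$, independent of $\varepsilon$, $t$ and $L$, with the following property. For any fixed direction, all but a fraction $\gamma$ of the atoms of each component lie at the center of a segment $I$ of length $\kappa d$ in that direction with*

$$
f_\sigma(I)\ge\exp(-Bt^{2/3}). \tag{9}
$$

The proof occupies Appendices A–D. Sections IV and V verify the hypothesis $O^*>0$. In the layer it follows from $D\ne0$ alone.

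Parts (i) and (ii) locate the onset. For the bounded envelopes of part (i), it lies in

$$
a_c+t_1\varepsilon a_{22}\le a_{12}\le a_c+t_0\varepsilon a_{22}. \tag{10}
$$

Thus Eq. (1) becomes exact even in a layer, although it describes small pancake-shaped clouds poorly [6].

Part (iii) says that the domains have width of order $d$ and are macroscopically long along the dipoles. It also excludes macroscopic separation of the overlapping envelopes. In physical units, the width is of order

$$
dR=(\xi R^2)^{1/3}\left(\frac{a_{12}-a_c}{a_{22}}\right)^{1/6}. \tag{11}
$$

At fixed $t\ge t_0$, the modulation and the superfluid links both stay finite while the number of domains diverges. This is the double-supersolid regime. As $t\to\infty$, the overlap vanishes and the domains become pure.

For a periodic state, the local bound (9) also controls the global superfluid fraction. For an in-plane unit vector $\mathbf e$, this is

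$$
f_{s,\sigma}=\nu_\sigma^{-1}\min_{\theta\ \rm periodic}\int n_\sigma|\mathbf e+\nabla\theta|^2 .
$$

**Corollary.** *Let $D\ne0$, $t\ge t_0$ and $\kappa\ge1$. For small $\varepsilon$, the infinite layer has a stationary state of period $\kappa d$ in which both components are modulated. Its energy obeys Eq. (7) and is below that of every laterally uniform state. In every in-plane direction, both components satisfy*

$$
f_{s,\sigma}\ge\tfrac12\exp(-Bt^{2/3}).
$$

*Proof.* Take a minimizer with $L=\kappa d$. By (ii) and (iii), no laterally uniform state is a minimizer. On a full period $I$ parallel to $x$, the Cauchy-Schwarz inequality gives

$$
\int_In_\sigma(e_x+\partial_x\theta)^2\ge e_x^2f_\sigma(I)\int_In_\sigma .
$$

Integrate over these lines, using (iv) with $\gamma=1/2$, and add the corresponding bound along $y$. ∎

## IV. Exact envelope for a dipolar-nondipolar mixture

We first take $\mu_1\ne0$ and $\mu_2=0$, the main example of Ref. [7]. The trap may have any aspect ratios.

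**Theorem 2.** *(a) Let $\beta_1<\beta_2$. There are unique $b_x,b_y,b_z>0$ satisfying*

$$
\Big(1-\frac{\beta_1}{\beta_2}\Big)v_i=\frac{45\mu_1^2\nu_1}{32\pi^2}\int_{S^2}\frac{u_z^2u_i^2}{b(\mathbf u)^5}\,d\mathbf u,\qquad b(\mathbf u)^2=\sum_jb_j^2u_j^2. \tag{12}
$$

*Define*

$$
n_1^*=\frac{15\nu_1}{8\pi b_xb_yb_z}\Big(1-\sum_i\frac{x_i^2}{b_i^2}\Big)_+,\qquad 
n_2^*=\frac{(\lambda_2-V)_+}{\beta_2^2}-\frac{\beta_1}{\beta_2}n_1^*, \tag{13}
$$

*with $\lambda_2^{5/2}=\frac{15}{8\pi}\sqrt{v_xv_yv_z}\,\beta_2(\beta_1\nu_1+\beta_2\nu_2)$. Suppose that $v_ib_i^2<\lambda_2$ for each $i$ and that $\beta_1\beta_2n_1^*(0)<\lambda_2$. Then Eq. (13) is the envelope, and $O^*>0$.*

*(b) For arbitrary populations, $O^*>0$ whenever $a_{11}-a^d_{11}$ is positive and sufficiently small.*

Since $b_i\propto\nu_1^{1/5}$, the conditions in (a) hold when the dipolar fraction is not too large. The crystal then fills an ellipsoid inside a jacket of nondipolar superfluid. The shape of that ellipsoid depends only on the trap's aspect ratios. It is the shape of a single Thomas-Fermi condensate at $a=a^d$ [18].

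*Proof of (a).* We adapt a method used for anisotropic Coulomb energies [19]. Equation (12) is the stationarity condition, in the variables $b_i^2$, of

$$
J=\Big(1-\frac{\beta_1}{\beta_2}\Big)\sum_iv_ib_i^2+\frac{15\mu_1^2\nu_1}{16\pi^2}\int_{S^2}\frac{u_z^2}{b(\mathbf u)^3}\,d\mathbf u .
$$

This function is strictly convex and diverges at infinity. When $b_i=0$, the integral in Eq. (12) diverges near the $i$th axis. There, either $J$ is infinite or its inward derivative is $-\infty$. Hence $J$ has a unique minimum, and it is interior.

The integral of $n_1^*$ over the plane $\mathbf u\cdot\mathbf x=s$ is $(15\nu_1/16b)(1-s^2/b^2)_+^2$, with $b=b(\mathbf u)$. The operator $K$ multiplies this Radon transform by $u_z^2$. Radon inversion gives

$$
Kn_1^*(\mathbf x)=\frac{15\nu_1}{32\pi^2}\int_{|\mathbf u\cdot\mathbf x|<b}\frac{u_z^2}{b^3}\Big(1-\frac{3(\mathbf u\cdot\mathbf x)^2}{b^2}\Big)d\mathbf u .
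$$

Inside the ellipsoid the integral covers the whole sphere, and Eq. (12) makes $(1-\beta_1/\beta_2)V+\mu_1^2Kn_1^*$ constant. Outside, the omitted part of the integrand is negative, so this expression is at least that constant. Moreover,

$$
U_2=(V-\lambda_2)_+,\qquad 
U_1=\Big(1-\frac{\beta_1}{\beta_2}\Big)V+\mu_1^2Kn_1^*+\frac{\beta_1}{\beta_2}U_2-\text{const}.
$$

The ellipsoid lies inside $\{V<\lambda_2\}$, so Eq. (4) holds. On the ellipsoid, $n_2^*$ is affine in the $x_i^2$. It is positive at the center and at the tips of the axes, and hence positive throughout.

*Proof of (b).* Let $F^0$ be $F$ at $\beta_1=0$. The calculation above shows that Eq. (13) gives its minimizer $n^0$, now without any size condition. We have $F\ge F^0$ and $F[n^0]\le F^0[n^0]+C\beta_1$, where constants in this proof do not depend on $\beta_1$. Equation (5) for $F^0$ then yields

$$
\langle n_1^*-n_1^0,K(n_1^*-n_1^0)\rangle\le C\beta_1 .
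$$

Since $|\int\zeta\,\partial_zf|^2\le\|\nabla\zeta\|^2\langle f,Kf\rangle$, it follows that $\partial_zn_1^*\to\partial_zn_1^0$ as distributions when $\beta_1\to0$.

Equation (4) gives $\beta_2^2\nu_2\le\int(\lambda_2-V)_+$ and $\beta_2P^*\ge\lambda_2-V$. Thus $P^*\ge c$ on a fixed ball around the origin.

Suppose $O^*=0$ along a sequence $\beta_1\to0$. The part of this ball where $n_1^*>0$ then has volume at most $\beta_1/c$. The derivative $\partial_zn_1^*$ vanishes almost everywhere on the rest, and is bounded in $L^2$ by Eq. (A1). It therefore tends to zero in $L^1$ on the ball. This contradicts the parabolic form of $n_1^0$. ∎

## V. Extension to arbitrary dipole combinations

Let $G_{\sigma\sigma'}=\beta_\sigma\beta_{\sigma'}+\mu_\sigma\mu_{\sigma'}$. This matrix has determinant $(\beta_1\beta_2D)^2$.

**Theorem 3.** *(a) In the layer, $D\ne0$ implies $O^*>0$ for all populations. The envelope is bounded and vanishes for large $|z|$.*

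*(b) Suppose $D\ne0$ and $\nu_1(G_{11}-G_{12})\ne\nu_2(G_{22}-G_{12})$, which excludes at most one population ratio. Then $O^*>0$ in every trap with sufficiently small $\omega_x/\omega_z$ and $\omega_y/\omega_z$.*

*(c) Suppose $D=0$ and $\beta_1\ne\beta_2$. Then, in any trap, the ground states converge in $L^2$ as $\varepsilon\to0$ to a core of one component inside a shell of the other.*

The condition for alternating domains is therefore

$$
\frac{\mu_1}{\sqrt{a_{11}-a^d_{11}}}\ne\frac{\mu_2}{\sqrt{a_{22}-a^d_{22}}}. \tag{14}
$$

For $a_{11}=a_{22}$, the choice made in Refs. [7,12], it reduces to $\mu_1\ne\mu_2$. Any imbalance, however small, then removes macroscopic phase separation from a sufficiently thick layer.

In general, a dipole imbalance is neither necessary nor sufficient. For example, equal dipoles with $a^d=131a_0$, $a_{11}=140a_0$ and $a_{22}=180a_0$ satisfy Eq. (14), with $a_c=152a_0$. Conversely, part (c) includes unequal dipoles that form no fine domains.

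*Proof of (a).* On functions of $z$ alone, $K=1$. As in the nondipolar Thomas-Fermi problem [20], $n^*(z)$ then minimizes

$$
\tfrac12n\cdot Gn+\sum_\sigma(V-\lambda_\sigma)n_\sigma \tag{15}
$$

pointwise over $n\ge0$. Since $G$ is positive definite, this minimizer is continuous in $V$. It is nonzero exactly on the interval $V<\max_\sigma\lambda_\sigma$. The nonempty open sets $\{n_1^*>0\}$ and $\{n_2^*>0\}$ cover this interval, so they intersect.

*Proof of (b).* Rescale $x$ and $y$ to make $V$ isotropic. Restore the normalization by a dilation $n\mapsto s^2n(\cdot/s)$, which multiplies $F$ by a constant. The symbol of $K$ now tends to 1 almost everywhere as the trap flattens. Equation (A1) still bounds $\partial_zP^*$ and $\partial_zM^*$ uniformly in $L^2$.

Let $n^\circ$ minimize the functional with $K=1$. It is given by Eq. (15), so it depends only on $V$. Using $n^\circ$ as a trial state, together with weak lower semicontinuity, shows that $n^*\rightharpoonup n^\circ$ and that each term of $F$ converges. In particular, $P^*\to P^\circ$ strongly.

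If $O^*=0$, then $n_1^*\partial_zn_2^*=n_2^*\partial_zn_1^*=0$ almost everywhere. This gives

$$
2P^*\partial_zM^*=\partial_z(P^*M^*).
$$

If this held along a sequence of flattening traps, it would pass to the limit. The ratio $M^\circ/P^\circ$ would then be independent of $z$, and hence constant on the cloud. So $n^\circ$ would be proportional to $(\nu_1,\nu_2)$. Differentiating $(Gn^\circ)_\sigma=\lambda_\sigma-V$ gives the excluded population ratio.

*Proof of (c).* Now $M$ is proportional to $P$, and strict convexity in $P$ fixes $P^*$. At fixed $P^*$, the trap energy is uniquely minimized by placing the component with smaller $\beta_\sigma$ in a sublevel set of $V$. The minimizer $n^*$ is thus unique, and $O^*=0$.

Smoothed copies of $n^*$ [Eq. (A2)] show that $E\to F^*$. Hence $n\rightharpoonup n^*$, and $P\to P^*$ by Eq. (5). Finally,

$$
\sum_\sigma\|\beta_\sigma n_\sigma\|^2\le\|P\|^2\to\|P^*\|^2=\sum_\sigma\|\beta_\sigma n^*_\sigma\|^2,
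$$

so the convergence is strong. ∎

## VI. Large crystals at low density

The number of domain widths across the cloud is of order $1/d$. In a fixed trap it grows as $N^{2/15}$ at fixed $a_{12}>a_c$. At fixed $t$ it grows as $N^{1/5}$, and the width (11) is of order $t^{1/6}\sqrt{\hbar/m\omega_z}$.

The parameters $n_0$ and $\varepsilon$ can also be chosen independently, by adjusting $N$ and the overall trap frequency. By Eq. (7), the density averaged over the atoms is at most $Cn_0$. At fixed $t$ one can therefore have arbitrarily many domains at arbitrarily low density, with no deterioration of the bound (9).

Theorem 1 also holds for the extended theory used in Ref. [7], provided that $g_{\rm L}:=\sqrt{n_0a_{22}^3}=o(\varepsilon)$. The real part of the Lee-Huang-Yang energy [21] has the form $g_{\rm L}\int\mathcal L(n)$, with

$$
c|n|^{5/2}\le\mathcal L\le C|n|^{5/2},\qquad |\nabla\mathcal L|\le C|n|^{3/2}.
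$$

All trial states in the appendices are bounded in $L^{5/2}$, so their energies change by $o(\varepsilon)$. The lower bounds persist because $\mathcal L\ge0$. The additional term in Eq. (D1) is at most $Cg_{\rm L}\int(|n|^{5/2}+|g|^{5/2})\le Cd^2$.

## VII. Conclusions

We have proved that alternating domains are a ground-state property of large binary dipolar condensates. Their onset is given by Eq. (10) and their width by Eq. (11), and both components keep superfluid links obeying Eq. (9). In a layer this holds for all populations and all pairs of stable components satisfying Eq. (14), including equal dipoles.

Several questions remain open.

- The constants are not optimized. We do not locate the conventional boundary $f_s=0.1$ or determine the order of the transition.
- The periodic states of the Corollary minimize the energy at a prescribed period. We have not shown that unconstrained ground states are exactly periodic, or which lattice they prefer.
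- In finite traps, $O^*>0$ is established only in the cases of Theorems 2 and 3.
- The regime $a_{\sigma\sigma}<a^d_{\sigma\sigma}$, which contains the dysprosium examples of Ref. [7], has no mean-field ground state and is not treated.

## Appendix A: Upper bound on the energy

*Regularity of the envelope.* The average of $F[n^*(\cdot+\mathbf h)]$ and $F[n^*(\cdot-\mathbf h)]$ is $F^*+V(\mathbf h)$. Equation (5) therefore gives $Q[n^*(\cdot+\mathbf h)-n^*]\le V(\mathbf h)$. Divide by $h^2$, let $\mathbf h\to0$ along each axis, and add the results. Fatou's lemma in Fourier space yields

$$
\|\nabla P^*\|^2+\|\partial_zM^*\|^2\le2\sum_iv_i. \tag{A1}
$$

Thus $P^*\in L^2\cap L^6$, and $\partial_zn^*_\sigma\in L^2$ when $D\ne0$.

*Smoothing.* Let $\eta_r=e^{-|\mathbf x|/r}/(8\pi r^3)$. The form $Q$ is convex and translation invariant, $V$ is quadratic, and $|\nabla\eta_r|=\eta_r/r$. Hence every admissible $n$ satisfies

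$$
F[\eta_r*n]\le F[n]+Cr^2,\qquad 
|\nabla(\eta_r*n_\sigma)|\le\frac{\eta_r*n_\sigma}{r},\qquad 
T[\eta_r*n]\le\frac1{4r}\sum_\sigma\|\nabla(\eta_r*n_\sigma)\|_1. \tag{A2}
$$

Now let $t\ge1$. Put $g=\eta_d*n^*$ and $p=\beta_1g_1+\beta_2g_2$. These functions change by at most a factor $e$ over a distance $d$. By Eqs. (5), (A1) and (A2),

$$
\sum_\sigma\int U_\sigma g_\sigma+Q[g-n^*]\le Cd^2,\qquad\|\partial_zg_\sigma\|\le C. \tag{A3}
$$

*Sharp domains.* Divide the $x$ axis into equal cells $[x_-,x_+]$ of length $d'\in(d/2,d]$. In the layer, choose $d'$ to divide $L$. In each cell, define $x_0(y,z)$ by

$$
\int_{x_-}^{x_0}p\,dx=\int_{x_-}^{x_+}\beta_1g_1\,dx. \tag{A4}
$$

Set $s=(p/\beta_1,0)$ to the left of $x_0$ and $s=(0,p/\beta_2)$ to the right. This preserves both populations and leaves $P$ equal to $p$.

We have $\beta_1(s_1-g_1)=\partial_xA$, where

$$
A=\min\Big(\int_{x_-}^x\beta_2g_2\,dx',\ \int_x^{x_+}\beta_1g_1\,dx'\Big).
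$$

This function vanishes at the cell ends, and $\|\partial_zA\|\le Cd$ by Eq. (A3). Since $k_x^2k_z^2/k^2\le k_z^2$,

$$
Q[s-g]=\tfrac12D^2\langle\partial_xA,K\partial_xA\rangle\le Cd^2 .
$$

To control the linear term in Eq. (5), average over the offset of the cell grid. By Eq. (A4), a given point belongs to component 1 only if its distance from $x_-$ is at most $e^2d'\beta_1g_1/p$. The average of $s_1$ is therefore at most $e^2g_1$. The same argument from $x_+$ applies to $s_2$.

Since $U_\sigma\ge0$, some offset gives $\sum_\sigma\int U_\sigma s_\sigma\le Cd^2$. For that offset, Eq. (5) and $Q[s-n^*]\le2Q[s-g]+2Q[g-n^*]$ give

$$
F[s]-F^*\le Cd^2 .
$$

Differentiating Eq. (A4) shows that $|\nabla x_0|\le2e$, so the walls have bounded slope. The value of $p$ at a wall is at most $e$ times its average over the cell. With $Y=\beta_1^2s_1^2-\beta_2^2s_2^2=\pm p^2$, the total variations therefore obey

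$$
\int|\nabla s_\sigma|+\int|\nabla Y|\le\frac Cd\int(p+p^2)\le\frac Cd .
$$

*Smooth walls.* Take the trial state $\eta_w*s$, with

$$
w=\varepsilon/\sqrt\Delta=d\,t^{-2/3}\le d .
$$

By Eq. (A2), it has $F-F^*\le Cd^2$ and $T\le C/(wd)$. Its overlap is an average of $\int s_1(\mathbf x)s_2(\mathbf x+\mathbf h)$ with weight $(\eta_w*\eta_w)(\mathbf h)$. Because

$$
2\beta_1\beta_2\,s_1(\mathbf x)s_2(\mathbf x+\mathbf h)\le|Y(\mathbf x)-Y(\mathbf x+\mathbf h)|,
$$

we get $O\le Cw/d$.

Finally, $\varepsilon^2/(wd)=\Delta w/d=d^2$. Every ground state thus satisfies

$$
X:=E-F^*=\varepsilon^2T+(F-F^*)+\Delta O\le Cd^2. \tag{A5}
$$

All three terms are nonnegative, and $d^2/\Delta=t^{-2/3}$. This proves the upper bounds in Eq. (7).

## Appendix B: Amplitude and spacing

Write $Q=Q[n-n^*]$, and suppose $Q\to0$. From $M-M^*=D\phi+(\mu_2/\beta_2)\delta P$ we get

$$
\|\delta P\|^2+\langle\phi,K\phi\rangle\le CQ. \tag{B1}
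$$

Also $|\phi|\le P^*+|\delta P|$, so $\|\phi\|$ is bounded. Let $\phi_<$ and $\phi_>$ be the parts of $\phi$ with $|\mathbf k|<k_0$ and $|\mathbf k|\ge k_0$.

*Long wavelengths.* For any $q,Z>0$,

$$
\|\phi_<\|\le\sqrt{2qZ/\pi}\,\|\phi\|+\|P^*1_{|z|>Z}\|+C(1+k_0/q)\sqrt Q. \tag{B2}
$$

Indeed, the modes with $|k_z|\ge q$ have $k_z^2/k^2\ge q^2/k_0^2$ and are controlled by Eq. (B1). For the remaining modes, split $\phi$ at $|z|=Z$. The outer part is bounded by $P^*+|\delta P|$. By Cauchy-Schwarz in $z$, the inner part has at most a fraction $2qZ/\pi$ of its squared norm in $|k_z|<q$.

Fix $k_0$, and take $Z$ large and then $q$ small. Equation (B2) shows that $\int\phi f\to0$ for every fixed $f\in L^2$, where in the layer $f$ depends only on $z$. Expanding

$$
\beta_1\beta_2O=\int(\beta_1n_1^*+\phi)(\beta_2n_2^*-\phi+\delta P)
$$

now proves Eq. (8).

*Short wavelengths.* Set $y_\sigma=\sqrt{\beta_\sigma n_\sigma}$ and

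$$
\Omega(\mathbf h)=\|y_1^3(\cdot+\mathbf h)-y_1^3\|_1 .
$$

The difference $f=y_1^2(\cdot+\mathbf h)-y_1^2$ satisfies $\|f\|_{3/2}\le\Omega^{2/3}$ and $|f|\le P+P(\cdot+\mathbf h)$. Since $P^*\in L^3$, Hölder's inequality gives $\|f\|^2\le C\Omega^{2/3}+C\|\delta P\|$.

For $|\mathbf k|\ge k_0$, the average of $|e^{i\mathbf k\cdot\mathbf h}-1|^2$ over $|\mathbf h|\le1/k_0$ is bounded below. Translations of $n^*$ are continuous in $L^2$. Hence, as $k_0\to\infty$,

$$
\|\phi_>\|^2\le C\sup_{|\mathbf h|\le1/k_0}\Omega(\mathbf h)^{2/3}+o(1). \tag{B3}
$$

We need two bounds on $\Omega$. The first follows from Cauchy-Schwarz applied to $\nabla y_1^3$:

$$
\Omega\le C|\mathbf h|\sqrt T. \tag{B4}
$$

The second uses the Modica-Mortola argument [22]. With $y_*=\sqrt{P^*}$, define

$$
\Phi=6\int_0^{\min(y_1,y_*)}\tau(y_*-\tau)\,d\tau,\qquad H=|\delta P|+y_1y_2 .
$$

Since $\sqrt P-y_1\le y_2$ and $y_1|y_*-\sqrt P|\le|\delta P|$, we have $y_1(y_*-y_1)_+\le H$. The chain rule then gives

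$$
|\nabla\Phi|\le6H|\nabla y_1|+\tfrac32y_*|\nabla P^*| .
$$

We also have $|\Phi-y_1^3|\le3y_1H$. For $y_1\le y_*$, the left side equals $3y_1^2(y_*-y_1)$. For $y_1>y_*$, it equals $y_1^3-y_*^3\le\frac32y_1|\delta P|$.

Now $\|H\|\le C\sqrt{X/\Delta}$ and $\|\nabla y_1\|\le C\sqrt X/\varepsilon$. Together with Eq. (A1), these give

$$
\Omega\le C|\mathbf h|\Big(1+\frac{X}{\varepsilon\sqrt\Delta}\Big)+C\sqrt{X/\Delta}. \tag{B5}
$$

*Proof of (iii).* Insert Eq. (A5) into Eqs. (B4) and (B5). For $|\mathbf h|\le d/\kappa$,

$$
\Omega\le C\min\big(t^{1/3}\kappa^{-1},\ \kappa^{-1}+t^{-1/3}\big)\le C\kappa^{-1/2},
$$

uniformly in $t\ge1$. Equation (B3) thus controls $|\mathbf k|>\kappa/d$. Equation (B2) controls $|\mathbf k|<1/(\kappa d)$, on taking $Z$ large, then $q$ small, then $\kappa$ large. The remaining modes of $\phi_{\rm out}$ have $k_z^2/k^2\ge\kappa^2d^2$, so their squared norm is at most $C/\kappa^2$ by Eq. (B1).

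*Lower bound in Eq. (7).* Suppose $X/d^2\to0$ along a sequence with $\varepsilon\to0$ and $t\ge1$. Equations (B2), (B3) and (B5) with $k_0=1/d$ give $\|\phi\|\to0$. Also $O\le X/\Delta\to0$. Equation (8) then forces $O^*=0$, a contradiction.

## Appendix C: Unmodulated regime

Let $t\le1$ and $X_0=\varepsilon^2T+F-F^*$. Use the trial state $\eta_r*n^*$ with $r=\rho\sqrt\varepsilon$. Its overlap tends to $O^*$. Since $\int\nabla\eta_r=0$ and translations are continuous in $L^1$, we have $r\|\nabla\eta_r*n^*\|_1\to0$. By Eq. (A2), the trial state therefore has $T=o(r^{-2})$.

Letting $\varepsilon\to0$ and then $\rho\to0$, we obtain for the ground states

$$
X_0/\varepsilon\le t(O^*-O)+o(1)=\frac{t\|\phi\|^2}{\beta_1\beta_2}+o(1). \tag{C1}
$$

The first inequality implies $Q\to0$, which justifies the use of Eq. (8) in the second step.

Choose $k_0=\varepsilon^{-1/2}$. If $t\to0$, then $X_0=o(\varepsilon)$, and Eqs. (B2)–(B4) give $\|\phi\|\to0$.

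Now suppose that $P^*$ is bounded and vanishes for $|z|>Z$. Equation (B2) with $q=\pi/(8Z)$ gives

$$
\|\phi_<\|\le\tfrac12\|\phi\|+C\sqrt{X_0/\varepsilon}.
$$

The function $\min(\beta_1n_1,\|P^*\|_\infty)$ differs from $\beta_1n_1$ by at most $|\delta P|$, and its gradient has norm at most $C\sqrt T$. Hence $\|\phi_>\|^2\le C\varepsilon T+o(1)\le CX_0/\varepsilon+o(1)$.

With Eq. (C1), these bounds give $\|\phi\|^2\le Ct\|\phi\|^2+o(1)$. So $\|\phi\|\to0$ for all $t$ below a positive constant $t_1$. Since also $\|\delta P\|\to0$, part (i) follows.

## Appendix D: Superfluid links

Let $t\ge1$, and take $g$ and $w$ from Appendix A. The functions $\psi_\sigma=\sqrt{n_\sigma}$ obey $\varepsilon^2\nabla^2\psi_\sigma=W_\sigma\psi_\sigma$, where

$$
W_\sigma=V+\beta_\sigma P+\mu_\sigma KM+\Delta n_{3-\sigma}-\Lambda_\sigma
$$

and $\Lambda_\sigma$ is the chemical potential. In particular, $\int W_\sigma n_\sigma\le0$.

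The states $g$ and $n$ have equal populations. Convexity of $F$ therefore gives

$$
\sum_\sigma\int W_\sigma g_\sigma\le\sum_\sigma\int W_\sigma(g_\sigma-n_\sigma)\le F[g]-F[n]+\Delta\int(n_1g_2+n_2g_1)\le C\Delta. \tag{D1}
$$

The last step uses $F[g]-F[n]\le Cd^2$ and $d^2\le\Delta$.

Test the equation for $\psi_\sigma$ with $g_\sigma/\psi_\sigma$, inserting a spatial cutoff and removing it by Fatou's lemma. Completing the square gives

$$
\frac{\varepsilon^2}4\sum_\sigma\int g_\sigma\Big|\nabla\ln\frac{n_\sigma}{g_\sigma}\Big|^2\le\varepsilon^2T[g]+\sum_\sigma\int W_\sigma g_\sigma .
$$

Since $|\nabla\ln g_\sigma|\le1/d\le1/w$ and $\Delta=\varepsilon^2/w^2$, it follows that

$$
\int g_\sigma|\nabla\ln n_\sigma|^2\le C/w^2. \tag{D2}
$$

Let $I_{\mathbf x}$ be the segment of length $\kappa d$ centered at $\mathbf x$, and put $j(\mathbf x)=\int_{I_{\mathbf x}}|\nabla\ln n_\sigma|$. Then

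$$
f_\sigma(I_{\mathbf x})\ge\frac{\min_{I_{\mathbf x}}n_\sigma}{\max_{I_{\mathbf x}}n_\sigma}\ge e^{-j(\mathbf x)} .
$$

On the segment, $g_\sigma$ is at least $e^{-\kappa/2}g_\sigma(\mathbf x)$. Cauchy-Schwarz and Eq. (D2) thus give

$$
\int g_\sigma j^2\le C_\kappa\,d^2/w^2=C_\kappa t^{4/3}.
$$

The set $\mathcal B=\{j>Bt^{2/3}\}$ therefore satisfies $\int_{\mathcal B}g_\sigma\le C_\kappa/B^2$.

It remains to count the atoms in $\mathcal B$. Choose $\alpha>0$ so that $S=\{n_\sigma^*\ge\alpha\}$ holds all but a fraction $\gamma/4$ of $n^*_\sigma$. By the weak convergence shown in Appendix B, $S$ holds all but a fraction $\gamma/2$ of $n_\sigma$ for small $\varepsilon$. Since $\|g-n^*\|_1\to0$,

$$
\int_{\mathcal B\cap S}n_\sigma\le\|n_\sigma\|\,|\mathcal B\cap S|^{1/2}\le C\left(\frac{C_\kappa B^{-2}+o(1)}{\alpha}\right)^{1/2}.
$$

For large $B$ and small $\varepsilon$, this is below $\gamma\nu_\sigma/2$. This proves (iv) and completes the proof of Theorem 1. ∎
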